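\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Theorem 1}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Diagonal embeddings, $\ell_2$-Betti numbers and the coarse Baum-Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Nowak and Pooya relating $\ell_2$-Betti numbers of an exact group to surjectivity of the coarse assembly map for its box space. The argument starts from the definitions of exactness and of the assembly map and uses only basic $K$-theory. Operator norm localization, equivariant Roe algebras and the appeal to Atiyah's $L_2$-index theorem are replaced by two direct computations with diagonal embeddings of the group.
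\end{abstract}

Higher Kazhdan projections are the projections onto harmonic cochains of a group. They belong to matrix algebras over a group $C^*$-algebra whenever the cohomological Laplacian has a spectral gap there. Li, Nowak and Pooya \cite{lnp} introduced these projections and used them to show that the coarse Baum-Connes conjecture for a box space can force the limit in L\"uck's approximation theorem to be attained at a finite stage. The purpose of this note is to give an elementary proof of their result.

Let $G$ be a group of type $F_{n+1}$. Fix a $K(G,1)$ with finite $(n+1)$-skeleton and let $k$ be the number of its $n$-cells. The codifferentials $d_{n-1}$ and $d_n$ are matrices over $\CC G$, and the Laplacian is
$$\Delta_n=d_n^*d_n+d_{n-1}d_{n-1}^*\in\MM_k(\CC G).$$
Let $\{N_i\}$ be a sequence of finite index normal subgroups \emph{approximating} $G$, in the sense that each $g\neq e$ lies in only finitely many $N_i$. For a decreasing sequence this is the condition $\bigcap N_i=\{e\}$. We do not require the sequence to decrease; see also Remark \ref{remark: convention}.

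Write $\lambda$ and $\lambda_i$ for the representations of $G$ on $\ell_2(G)$ and $\ell_2(G/N_i)$, and put $\mathcal N=\{\lambda,\lambda_1,\lambda_2,\dots\}$. Completing $\CC G$ in the norm $\sup_{\rho\in\mathcal N}\Vert\rho(\cdot)\Vert$ gives the algebra $C^*_{\mathcal N}(G)$. A positive element has a \emph{spectral gap} if its spectrum misses some interval $(0,\epsilon)$. Ordinary and $\ell_2$-Betti numbers are denoted by $\beta^n$ and $\beta^n_{(2)}$.

\begin{theorem}[Li-Nowak-Pooya \cite{lnp}]\label{theorem: main}
Let $G$ be an exact group of type $F_{n+1}$, approximated by finite index normal subgroups $\{N_i\}$, and let $Y=\coprod G/N_i$ be the box space. If $\Delta_n$ has a spectral gap in $\MM_k(C^*_{\mathcal N}(G))$ and the coarse assembly map $\mu:KX_0(Y)\to K_0(C^*(Y))$ is onto, then
$$\beta^n_{(2)}(N_i)=\beta^n(N_i)$$
for all sufficiently large $i$.
\end{theorem}

The proof in \cite{lnp} follows a method of Higson \cite{higson}, as developed by Willett and Yu \cite{wy}, \cite[Chapter 13]{wy-book}. Operators on $G/N_i$ are lifted to the $N_i$-equivariant Roe algebra of $G$, and the traces of a projection and of its lift are compared. Two substantial results enter. Continuity of the lift comes from the operator norm localization property, which exact groups have by a theorem of Sako \cite{sako}. Equality of the traces on the image of $\mu$ is \cite[Lemma 6.5]{wy}, which rests on the equivariant assembly maps and on Atiyah's $L_2$-index theorem \cite{atiyah-l2}. In degree $0$ there is another route \cite{hls,chung-nowak}, which needs an injectivity theorem for an equivariant assembly map.

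We keep Higson's idea of comparing two traces, but quote neither of these results. First, we lift by the rule $g\mapsto g\otimes g$, with values in a tensor product with $C^*_r(G)$. This map is continuous for \emph{every} group, because the trace of $C^*_r(G)$ is faithful (Lemma \ref{lemma: lift}). Exactness is then applied once, to a single short exact sequence. Second, we prove the index identity directly for the operator at hand (Proposition \ref{proposition: index}). We twist the operator by the $2^m$ partial diagonal maps $G\to G^m$. One twist has the Fredholm index and all the others have the $L_2$-index, while an explicit unitary shows that the alternating sum of the indices is zero.

Both steps have antecedents. The estimate in Lemma \ref{lemma: lift} is an instance of Exel's minimality of the reduced norm on a graded algebra \cite[Theorem 3.3]{exel}, and half-exactness of $K$-theory is central to \cite{hls}. The unitary in Proposition \ref{proposition: index} comes from the Koszul product construction \cite{abs}; it makes explicit the classical nilpotence of virtual bundles of rank zero \cite{atiyah-k}. That the nontrivial twists have equal indices reflects the idempotence of the group trace, which was exploited by Antonini, Azzali and Skandalis \cite{aas}. We do not know of an earlier derivation of the index identity from these two facts. Other proofs of Atiyah's theorem use embeddings into acyclic groups \cite{chatterji-mislin} or a Chern character in Alexander-Spanier cohomology \cite{kaad-proietti}.

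\tableofcontents

\section{The Kazhdan projection of a box space}

\subsection{Box spaces and their algebras}

Fix a word length $|\cdot|$ on $G$. The box $Y_i=G/N_i$ has the metric $d(y,z)=\min\{|g|:gz=y\}$, and in $Y=\coprod Y_i$ the distance from $Y_i$ to its complement tends to infinity. Let $\HH_0$ be a separable infinite-dimensional Hilbert space and put
$$H=\ell_2(Y;\HH_0)=\bigoplus_i H_i,\qquad H_i=\ell_2(Y_i;\HH_0).$$
Let $\chi_y$ be the projection onto the copy of $\HH_0$ at $y$. For $T\in\BB(H)$ we write $T_{yz}=\chi_yT\chi_z$, and $T_i$ denotes the compression of $T$ to $H_i$. The operator $T$ has propagation at most $R$ if $T_{yz}=0$ whenever $d(y,z)>R$. Operators of finite propagation with all $T_{yz}$ compact form a $*$-algebra $\CC[Y]$, whose closure is the Roe algebra $C^*(Y)$.

Let $\KK_i$ be the algebra of compact operators on $H_i$ and set
$$\Pi=\prod_i\KK_i\subseteq\BB(H),\qquad J=\bigoplus_i\KK_i,\qquad Q=\Pi/J.$$
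We will treat the trivial representation $\rho=1_G$ and the regular representation $\rho=\lambda$ together. Put $A_\rho=\CC$ in the first case and $A_\rho=C^*_r(G)$ in the second. Tensor products of $C^*$-algebras are minimal. Exactness of $G$ means that tensoring with $C^*_r(G)$ preserves short exact sequences, so in both cases
\begin{equation}\label{equation: exact}
0\longrightarrow J\otimes A_\rho\longrightarrow\Pi\otimes A_\rho\longrightarrow Q\otimes A_\rho\longrightarrow0
\end{equation}
is exact.

For any group $\Gamma$, including the trivial one, $\tau$ is the canonical trace on $C^*_r(\Gamma)$, and
$$\tau_*:K_0(\KK_i\otimes C^*_r(\Gamma))\to\mathbb R$$
is the homomorphism induced by $\Tr\otimes\tau$.

\subsection{Betti numbers as traces}

Because of the spectral gap, the indicator function of $\{0\}$ is continuous on the spectrum of $\Delta_n$. Applying it to $\Delta_n$ gives the higher Kazhdan projection $p\in\MM_k(C^*_{\mathcal N}(G))$.

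Fix a rank one projection $q$ on $\HH_0$. For $g\in G$ and $\rho\in\{1_G,\lambda\}$ define
$$\pi(g)=\bigoplus_i\lambda_i(g)\otimes q\ \in\ \CC[Y]\cap\Pi,\qquad
\pi_\rho(g)=\pi(g)\otimes\rho(g)\ \in\ \Pi\otimes A_\rho.$$
These formulas extend to $*$-homomorphisms on $C^*_{\mathcal N}(G)$. For $\pi=\pi_{1_G}$ this holds because $\lambda_i\in\mathcal N$. For $\pi_\lambda$ it holds because $\lambda_i\otimes\lambda$ is a multiple of $\lambda$, by Fell's absorption principle. Let $P_{\rho,i}\in\MM_k(\KK_i\otimes A_\rho)$ be the $i$-th coordinate of the projection $\pi_\rho(p)$.

\begin{lemma}\label{lemma: traces}
For every $i$ we have $\tau_*[P_{1_G,i}]=\beta^n(N_i)$ and $\tau_*[P_{\lambda,i}]=\beta^n_{(2)}(N_i)$.
\end{lemma}

\begin{proof}
The first number is the dimension of
$$\ker\lambda_i(\Delta_n)\simeq H^n(G,\ell_2(G/N_i))\simeq H^n(N_i,\CC),$$
by finite-dimensional Hodge theory and Shapiro's lemma. For the second, note that
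$$(\Tr\otimes\tau)(\lambda_i(g)\otimes\lambda(g))=[G:N_i]\,\tau(\lambda(g))$$
for all $g\in G$. By linearity and continuity, $\tau_*[P_{\lambda,i}]$ is $[G:N_i]$ times the trace of $\lambda(p)$. As $\lambda(p)$ projects onto $\ker\lambda(\Delta_n)$, its trace is $\beta^n_{(2)}(G)$. Finally, $[G:N_i]\beta^n_{(2)}(G)=\beta^n_{(2)}(N_i)$, see \cite{luck-book}.
\end{proof}

\section{The coarse assembly map}

\subsection{Twisting and lifting}

For $y,z\in Y_i$ choose a shortest element $g_{yz}\in G$ with $g_{yz}z=y$. Thus $|g_{yz}|=d(y,z)$. Given $R$, for all large $i$ we have
\begin{equation}\label{equation: cocycle}
g_{xy}g_{yz}=g_{xz}\qquad\text{for all }x,y,z\in Y_i\text{ with }d(x,y),\,d(y,z)\le R,
\end{equation}
since $g_{xz}^{-1}g_{xy}g_{yz}$ lies in $N_i$ and has length at most $4R$. In the same way, given $g\in G$, for all large $i$ we have $g_{gz,z}=g$ for every $z\in Y_i$.

Let $\rho$ be a homomorphism from $G$ to the unitary group of a unital $C^*$-algebra $A$. The \emph{twist} of $T\in\BB(H_i)$ by $\rho$ is
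$$T^\rho=\sum_{y,z\in Y_i}T_{yz}\otimes\rho(g_{yz})\ \in\ \BB(H_i)\otimes A.$$
Twisting is linear and unital, and it maps $\KK_i$ into $\KK_i\otimes A$. If \eqref{equation: cocycle} holds and $T,T'$ have propagation at most $R$, then matrix multiplication gives
\begin{equation}\label{equation: multiplicative}
(TT')^\rho=T^\rho\,(T')^\rho,\qquad (T^*)^\rho=(T^\rho)^*.
\end{equation}

\begin{lemma}\label{lemma: lift}
Let $\rho\in\{1_G,\lambda\}$. For $T\in\CC[Y]$ the sequence $(T_i^\rho)_i$ belongs to $\Pi\otimes A_\rho$. Sending $T$ to the image of this sequence in $Q\otimes A_\rho$ extends to a $*$-homomorphism
$$\theta_\rho:C^*(Y)\to Q\otimes A_\rho.$$
\end{lemma}

\begin{proof}
Let $T$ have propagation at most $R$. Collecting the terms with $g_{yz}=g$ gives
$$(T_i^\rho)_i=\sum_{|g|\le R}T^{(g)}\otimes\rho(g),$$
where $T^{(g)}$ retains at most one entry of $T$ in each row and each column. Hence $\Vert T^{(g)}\Vert\le\Vert T\Vert$ and $T^{(g)}\in\Pi$. By \eqref{equation: multiplicative} and the separation of the boxes, $\theta_\rho$ is a $*$-homomorphism on $\CC[Y]$. It remains to show that it is contractive, which is clear for $\rho=1_G$.

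Let $\rho=\lambda$. Since $\tau$ is faithful and the tensor product is minimal, the positive map $E=\mathrm{id}\otimes\tau:Q\otimes C^*_r(G)\to Q$ is faithful. The element $E(\theta_\lambda(T))$ is the class of $T^{(e)}$, so its norm is at most $\Vert T\Vert$. Put $x=\theta_\lambda(T)^*\theta_\lambda(T)$. Applying the last bound to $(T^*T)^m$ gives $\Vert E(x^m)\Vert\le\Vert T\Vert^{2m}$ for all $m\geq 1$.

For $t>\Vert T\Vert^2$, functional calculus gives $0\le(x-t)_+\le\Vert x\Vert(x/t)^m$. Therefore
$$\Vert E((x-t)_+)\Vert\le\Vert x\Vert\left(\Vert T\Vert^2/t\right)^m\longrightarrow0\qquad(m\to\infty).$$
By faithfulness $(x-t)_+=0$. Thus $\Vert x\Vert\le\Vert T\Vert^2$.
\end{proof}

\subsection{Classes in the image of the assembly map}\label{subsection: assembly}

This subsection only recalls definitions; see \cite[Chapters 4 and 12]{higson-roe} and \cite[Section 4]{wy}.

Let $F$ be an element of a unital $C^*$-algebra which is unitary modulo an ideal $D$. The boundary map of $K$-theory assigns to it the class
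\begin{equation}\label{equation: Ind}
\begin{gathered}
\Ind F=[I(F)]-[I(1)]\in K_0(D),\\
I(F)=\begin{pmatrix}(2-FF^*)F\\1-F^*F\end{pmatrix}\begin{pmatrix}F^*&1-F^*F\end{pmatrix}.
\end{gathered}
\end{equation}
All we need from the formula is that the idempotent $I(F)$ is polynomial in $F$ and $F^*$. The class $\Ind F$ is natural and additive under direct sums. It is unchanged by unitary conjugation and by perturbations from $D$. When $D=\KK_i\otimes C^*_r(\Gamma)$ we put $\ind F=\tau_*(\Ind F)$.

The group $KX_0(Y)$ is the direct limit of the $K$-homology groups $K_0(Z)$ of the Rips complexes $Z=P_r(Y)$. For $a\in Y$ let $\varphi_a\in C_c(Z)$ be the square root of the barycentric coordinate at $a$. Enumerate $Y$, and let $Z_y$ be the set of points of $Z$ whose largest barycentric coordinate occurs first at $y$. The sets $Z_y$ have nonempty interiors and form a Borel partition of $Z$. An ample representation of $C_0(Z)$ can therefore be realized on $H$, with the indicator function of $Z_y$ acting as $\chi_y$. This identifies the Roe algebras of $Z$ and $Y$.

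Every class in $K_0(Z)$ is represented by an operator $F\in\BB(H)$ such that $[f,F]$, $f(1-F^*F)$ and $f(1-FF^*)$ are compact for all $f\in C_0(Z)$. Replacing $F$ by $\sum_a\varphi_aF\varphi_a$ keeps the class and makes the propagation finite. Then $F$ is a multiplier of $C^*(Y)$ which is unitary modulo $\CC[Y]$, and by definition
$$\mu[F]=\Ind F\in K_0(C^*(Y)).$$

Let $R$ exceed both $r$ and the propagation of $F$. There is an $i_0$ such that for $i\ge i_0$ the relation \eqref{equation: cocycle} holds and $d(Y_i,Y\setminus Y_i)>R$. For these $i$ the subspace $H_i$ reduces $F$, and on $H_i$ we have:
\begin{enumerate}
\item[(a)] $F_i$ has propagation at most $R$ and is unitary modulo $\KK_i$;
\item[(b)] the self-adjoint operators $\varphi_a$ and $\chi_y$, for $a,y\in Y_i$, all commute, $\sum_{a\in Y_i}\varphi_a^2=1$, and $\varphi_a\chi_y=0$ if $d(a,y)>R$;
\item[(c)] $[\varphi_a,F_i]\in\KK_i$ for all $a\in Y_i$.
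\end{enumerate}
By (a) and \eqref{equation: multiplicative}, every twist $F_i^\rho\in\BB(H_i)\otimes A$ is unitary modulo $\KK_i\otimes A$.

\subsection{The index identity}

The next statement is the form of Atiyah's theorem that we need. Its proof uses only \eqref{equation: cocycle} and (a)--(c).

\begin{proposition}\label{proposition: index}
For $i\ge i_0$ we have $\ind F_i^\lambda=\ind F_i$.
\end{proposition}

\begin{proof}
Fix $i$ and write $F$ for $F_i$. Let $\Gamma=G^{Y_i}$ be the product of copies of $G$ indexed by the finite set $Y_i$, and let $D=\KK_i\otimes C^*_r(\Gamma)$. For $S\subseteq Y_i$ define
$$\rho_S:G\to\Gamma\subseteq C^*_r(\Gamma)$$
by placing $g$ in the coordinates belonging to $S$ and $e$ in the others. Abbreviate $\rho_a=\rho_{\{a\}}$ and $F^S=F^{\rho_S}$.

We have $F^\emptyset=F\otimes1$, so $\ind F^\emptyset=\ind F$. If $S\ne\emptyset$ then $\rho_S$ is injective. It therefore extends to a trace-preserving embedding $C^*_r(G)\to C^*_r(\Gamma)$, and $\ind F^S=\ind F^\lambda$. Since $\sum_{S\neq\emptyset}(-1)^{|S|}=-1$, we obtain
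\begin{equation}\label{equation: alternating}
\sum_{S\subseteq Y_i}(-1)^{|S|}\ind F^S=\ind F-\ind F^\lambda.
\end{equation}

To see that the left side vanishes, consider for $a\in Y_i$ the elements
$$v_a=\sum_{y\in Y_i}\varphi_a\chi_y\otimes\rho_a(g_{ya}).$$
They satisfy $v_a^*v_a=v_av_a^*=\varphi_a^2\otimes1$. By (b), and because different factors of $\Gamma$ commute, all the $v_a$ and their adjoints commute with each other. For $a\notin S$ we compute
\begin{align*}
v_aF^S&=\sum_{y,z}\varphi_aF_{yz}\otimes\rho_S(g_{yz})\,\rho_a(g_{ya}),\\
F^{S\cup\{a\}}v_a&=\sum_{y,z}F_{yz}\varphi_a\otimes\rho_S(g_{yz})\,\rho_a(g_{yz}g_{za}).
\end{align*}
If $F_{yz}\varphi_a\ne0$ then $d(y,z)\le R$ and $d(z,a)\le R$, so $g_{yz}g_{za}=g_{ya}$. Hence by (c)
\begin{equation}\label{equation: intertwine}
v_aF^S-F^{S\cup\{a\}}v_a=\sum_{y,z}\chi_y[\varphi_a,F]\chi_z\otimes\rho_S(g_{yz})\,\rho_a(g_{ya})\ \in\ D.
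\end{equation}

The exterior algebra of $\CC^{Y_i}$ has an orthonormal basis indexed by the subsets $S\subseteq Y_i$. Let $c_a$ be exterior multiplication by the $a$-th basis vector of $\CC^{Y_i}$, so that
$$c_ac_b+c_bc_a=0,\qquad c_ac_b^*+c_b^*c_a=\delta_{ab}.$$
Regard $V=\sum_av_a\otimes c_a$ as a matrix over $\BB(H_i)\otimes C^*_r(\Gamma)$ indexed by these subsets. The relations above give
$$V^2=0,\qquad VV^*+V^*V=\sum_a\varphi_a^2\otimes 1=1.$$
Thus $V+V^*$ is a self-adjoint unitary, and it exchanges even and odd degrees.

By \eqref{equation: intertwine}, the diagonal matrix $\bigoplus_SF^S$ commutes with $V$ modulo $D$. Being unitary modulo $D$, it also commutes with $V^*$ modulo $D$. Consequently $V+V^*$ conjugates $\bigoplus_{|S|\text{ even}}F^S$ to $\bigoplus_{|S|\text{ odd}}F^S$ modulo $D$. These two sums have the same index, so \eqref{equation: alternating} is zero.
\end{proof}

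\subsection{Surjectivity and Betti numbers}

We can now prove the result stated in the introduction.

\begin{maintheorem}
Let $G$ be an exact group of type $F_{n+1}$, approximated by finite index normal subgroups $\{N_i\}$, and let $Y=\coprod G/N_i$ be the box space. If $\Delta_n$ has a spectral gap in $\MM_k(C^*_{\mathcal N}(G))$ and the coarse assembly map $\mu:KX_0(Y)\to K_0(C^*(Y))$ is onto, then
$$\beta^n_{(2)}(N_i)=\beta^n(N_i)$$
for all sufficiently large $i$.
\end{maintheorem}

\begin{proof}
By surjectivity, $[\pi(p)]=\Ind F$ in $K_0(C^*(Y))$ for an operator $F$ as in Section \ref{subsection: assembly}. Let $\rho\in\{1_G,\lambda\}$. We lift the image of this class under $\theta_\rho$ to $K_0(\Pi\otimes A_\rho)$ in two ways.

For fixed $g$ and large $i$ the twist of $\pi(g)_i$ is $\pi(g)_i\otimes\rho(g)$, because $g_{gz,z}=g$. So $\pi_\rho$ lifts $\theta_\rho\circ\pi$ on group elements, and hence on all of $C^*_{\mathcal N}(G)$. In particular $[\pi_\rho(p)]$ lifts $(\theta_\rho)_*[\pi(p)]$.

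Next let $F^\rho$ be the sequence with coordinates $F_i^\rho$ for $i\ge i_0$ and $1$ for $i<i_0$. Collecting terms as in Lemma \ref{lemma: lift} shows that $F^\rho$ belongs to $(\prod_i\BB(H_i))\otimes A_\rho$. By \eqref{equation: multiplicative} and the same lemma it is unitary modulo $\Pi\otimes A_\rho$. Since $I(F)$ is polynomial in $F$ and $F^*$, \eqref{equation: multiplicative} also shows that $I(F_i^\rho)$ is the entrywise twist of $I(F)_i$ for all large $i$. Thus $\Ind F^\rho$ lifts $(\theta_\rho)_*(\Ind F)$.

The difference $[\pi_\rho(p)]-\Ind F^\rho$ therefore maps to zero in $K_0(Q\otimes A_\rho)$. By exactness of \eqref{equation: exact} it comes from
$$K_0(J\otimes A_\rho)=\bigoplus_iK_0(\KK_i\otimes A_\rho),$$
and so only finitely many of its coordinates are nonzero. That is, $[P_{\rho,i}]=\Ind F_i^\rho$ for all large $i$. Lemma \ref{lemma: traces} and Proposition \ref{proposition: index} now give, for all large $i$,
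\[
\beta^n(N_i)=\tau_*[P_{1_G,i}]=\ind F_i=\ind F_i^\lambda=\tau_*[P_{\lambda,i}]=\beta^n_{(2)}(N_i).\qedhere
\]
\end{proof}

\section{Final remarks}

\begin{remark}[$K$-exactness]\normalfont
Exactness of $G$ was used only to know that \eqref{equation: exact} is exact in the middle after applying $K_0$. Theorem \ref{theorem: main} therefore holds whenever $C^*_r(G)$ is $K$-exact, meaning that the functor $K_0(\,\cdot\otimes C^*_r(G))$ is half-exact. Likewise, surjectivity of $\mu$ was used only for the class $[\pi(p)]$.
\end{remark}

\begin{remark}[Approximating sequences]\normalfont\label{remark: convention}
In \cite{lnp} the condition on the subgroups is written as $\bigcap N_i=\{e\}$. For sequences that are not decreasing it has to be read as we have read it. The lifting map used there is defined when the coverings $G\to G/N_i$ are asymptotically faithful, which is exactly our condition; see \cite[Examples 2.3(ii) and Lemma 3.8]{wy}. Trivial intersection alone would not suffice. For example, take $G=\mathbb Z/2$, $N_1=\{e\}$ and $N_i=G$ for $i\ge2$. The spectral gap is automatic, and $Y$ has asymptotic dimension zero, so $\mu$ is an isomorphism \cite{yu}. However, $\beta^0_{(2)}(N_i)=1/2$ and $\beta^0(N_i)=1$ for $i\ge2$.
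\end{remark}

\end{document}
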